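\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,parskip}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}

\newtheoremstyle{captioned}{2ex}{2ex}{}{0pt}{\bfseries}{}{\newline}
  {\thmnumber{#2} \thmname{#1}\thmnote{\qquad #3}}
\theoremstyle{captioned}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newenvironment{notes}[1]{\par\medskip\textbf{Notes\qquad #1}\par\small}{\par}

\newcommand{\cF}{\mathfrak{F}}
\newcommand{\cS}{\mathfrak{S}}
\newcommand{\cA}{\mathfrak{A}}
\newcommand{\cB}{\mathfrak{B}}
\newcommand{\cK}{\mathfrak{K}}
\newcommand{\cL}{\mathfrak{L}}
\newcommand{\cN}{\mathfrak{N}}
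\newcommand{\cU}{\mathfrak{U}}
\newcommand{\cX}{\mathfrak{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\lFit}{lFit}

\title{\bfseries The Lockett Conjecture\\ for Fischer Classes and Fitting Formations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}\quad
A Fitting class $\cF$ of finite soluble groups satisfies the Lockett conjecture if
$\cF_*=\cF^*\cap\cS_*$. This equation is known to hold if $\cF$ is subgroup closed or, more
generally, local. It is known to fail for a class constructed by Berger and Cossey. We show that it
can fail for Fischer classes and for Fitting formations. In fact, it fails for a class which is at
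once a Fischer class and a saturated formation. Among Fischer classes, it already fails for the
groups whose largest normal $r$-subgroup is hypercentral, where $r$ is any odd prime.

We also prove that a Fitting class is local as soon as it is saturated with respect to the
corresponding Frattini dual. Such a class therefore satisfies the conjecture. This answers
Problem~14.30 of the Kourovka Notebook.

\section*{Introduction}

\subsubsection*{Where the conjecture comes from}
Fitting classes arose from dualizing formations: quotients become normal subgroups, and subdirect
products become products of normal subgroups \cite{FGH,Hartley}. Blessenohl and Gasch\"utz \cite{BG}
studied the \emph{normal} Fitting classes, those whose injectors are always normal subgroups, and
found that there is a smallest non-trivial one, $\cS_*$. Lockett \cite{Lockett} then divided all
Fitting classes into intervals $[\cF_*,\cF^*]$, now called Lockett sections. The non-trivial normal
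classes make up the section of the class $\cS$ of all finite soluble groups.

Lockett asked whether this one section accounts for all the others: is every Fitting class $\cX$ the
intersection of $\cX^*$ with a normal Fitting class? The answer is positive throughout the section of
$\cF$ precisely when
\[
  \cF_*=\cF^*\cap\cS_* ,
\]
and one then says that $\cF$ \emph{satisfies the Lockett conjecture}; see \cite{BC75} and
\cite[X.6]{DH}.

Bryce and Cossey \cite{BC75} proved the equation for primitive saturated formations. By their
theorems in \cite{BC72,BC82}, these are exactly the subgroup closed Fitting classes. Beidleman and
Hauck \cite{BH} added certain class products. Vorob'ev \cite{Vorobev} proved the equation for all
local Fitting classes, and G\'allego \cite{Gallego} extended his result beyond soluble groups. On the
other hand, Berger and Cossey \cite{BeC77} gave a counterexample. It is built by Dark's method
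\cite{Dark}, which prescribes a section of each group in the class as a product of copies of one
fixed group.

So the problem is to find out which closure properties guarantee the equation. There are two standard
families to which the positive results do not extend. The first consists of the \emph{Fischer
classes}. They include all local classes, and they are the classes for which Berger's work gives a
description of $\cF_*$ by transfer; see \cite{Berger} and \cite[X.5]{DH}. The second consists of the
\emph{Fitting formations}. As far as we know, the conjecture had not been decided for either family.

\subsubsection*{What is proved here}
We decide both cases with a single class.

\textbf{Theorem A}\quad \emph{There is a class $\cF$ which is both a Fischer class and a saturated
formation, and which does not satisfy the Lockett conjecture. There are $2^{\aleph_0}$ Fitting classes
between $\cF_*$ and $\cF\cap\cS_*$.}

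Thus subgroup closure in the theorem of Bryce and Cossey cannot be weakened to Fischer's form of it,
even if closure under quotients, subdirect products and Frattini extensions is kept. If only a Fischer
class is wanted, then a classical one will do.

\textbf{Theorem B}\quad \emph{For each odd prime $r$, the Fischer class of groups $G$ with
$O_r(G)\leq Z_\infty(G)$ does not satisfy the Lockett conjecture.}

The saturation in Theorem A refers to the Frattini subgroup. Doerk and Hauck \cite{DoerkHauck}
introduced duals of this subgroup. Vorob'ev \cite[Problem 14.30]{Kourovka} asked whether saturation
with respect to one of them, denoted $\Psi$, forces a Fitting class to be local.

\textbf{Theorem C}\quad \emph{Every $\Psi$-saturated Fitting class is local, and so satisfies the
Lockett conjecture.}

\begin{table}[ht]
\centering
\begin{tabular}{lcl}
\toprule
Property of a Fitting class & Implies the conjecture? & Reference\\
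\midrule
subgroup closed & yes & \cite{BC72,BC75,BC82}\\
local & yes & \cite{Vorobev}\\
$\Psi$-saturated & yes & (\ref{thm:C})\\
\midrule
Fischer class and saturated formation & no & (\ref{thm:A})\\
Fischer class & no & (\ref{thm:B})\\
none & no & \cite{BeC77}\\
\bottomrule
\end{tabular}
\caption{Closure properties and the Lockett conjecture.}
\end{table}

\subsubsection*{How the counterexamples work}
We look for a group $U$ and an automorphism $z$ which acts on $U/U'$ as a scalar. If $U\gen z$ is the
derived subgroup of a larger group, then it lies in $\cS_*$. If the groups in $\cF$ can only induce
scalars on subnormal copies of $U$, then these scalars give an invariant on $\cF$ which keeps
$U\gen z$ out of $\cF_*$. Most of the work for Theorem A goes into making this restriction compatible
with all the closure properties at once.

\subsubsection*{Conventions}
All groups are finite and soluble, and all classes are non-empty and closed under isomorphism. We use
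\cite{DH} and \cite{Isaacs} as general references. If $A$ acts on $X$ and the orders are coprime, then
$X=[X,A]\,C_X(A)$ and $[X,A,A]=[X,A]$, and the product is direct when $X$ is abelian. These facts are
used without comment.

\begin{center}
\textbf{Leitfaden}
\end{center}
\[
\xymatrix@R=4ex@C=2em{
*+[F]{\txt{(\ref{sec:transfer}) Rigid pairs}}\ar[d]\ar[dr] &
*+[F]{\txt{(\ref{sec:pairs}) Lockett sections}}\ar[l]\ar[r] &
*+[F]{\txt{(\ref{sec:dual}) Dual saturation}}\\
*+[F]{\txt{(\ref{sec:hyper}) Hypercentral radical}} &
*+[F]{\txt{(\ref{sec:failure}) The counterexample}} &\\
*+[F]{\txt{(\ref{sec:coprime}) Coprime action}}\ar[r] &
*+[F]{\txt{(\ref{sec:class}) A Fischer formation}}\ar[u] &
}
\]

\section{Lockett Sections and Fitting Pairs}\label{sec:pairs}

We fix terminology, and we recall the standard way of showing that a group lies outside $\cF_*$.

\begin{definition}[Types of classes]\label{def:classes}
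A \emph{Fitting class} is a class $\cF$ which is closed under normal subgroups and under products of
two normal subgroups. The largest normal $\cF$-subgroup of $G$ is denoted $G_\cF$.
\begin{enumerate}[(i)]
\item A \emph{Fischer class} is a Fitting class $\cF$ such that $H\in\cF$ whenever
$N\leq H\leq G\in\cF$, with $N\trianglelefteq G$ and $H/N$ nilpotent.
\item A \emph{formation} is a class $\cF$ which is closed under quotients and subdirect products. It
is \emph{saturated} if $G/\Phi(G)\in\cF$ implies $G\in\cF$.
\item Put $F^p(G)=O^p(O^{p'}(G))$. A Fitting class is \emph{local} if there are a set of primes $\pi$
and Fitting classes $f(p)$ such that the class consists of the $\pi$-groups $G$ with
$F^p(G)\in f(p)$ for all $p\in\pi$.
\end{enumerate}
\end{definition}

For a Fitting class $\cF$, let $\cF^*$ be the class of groups $G$ for which $(G\times G)_\cF$ projects
onto both factors. The next theorem collects results of \cite{BG,Lockett,BC75}; see also
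\cite[X.1, X.3]{DH}.

\begin{theorem}[The operations $\cF^*$ and $\cF_*$]\label{thm:star}
For every Fitting class $\cF$ the following hold.
\begin{enumerate}[(i)]
\item $\cF^*$ is a Fitting class, $\cF\subseteq\cF^*=(\cF^*)^*$, and $\cF\mapsto\cF^*$ preserves
inclusions.
\item Among the Fitting classes $\cX$ with $\cX^*=\cF^*$ there is a smallest one, $\cF_*$. It is
contained in $\cF\cap\cS_*$.
\item The derived subgroup of every group belongs to $\cS_*$.\hfill$\lozenge$
\end{enumerate}
\end{theorem}

\begin{definition}[Fitting pair]
A \emph{Fitting pair} on $\cF$ consists of an abelian group $C$ and homomorphisms $d_G\colon G\to C$,
one for each $G\in\cF$, such that $d_G\circ\iota=d_N$ for every embedding $\iota\colon N\to G$ with
normal image.
\end{definition}

\begin{lemma}[Fitting pairs vanish on $\cF_*$]\label{lem:kernel}
If $d$ is a Fitting pair on $\cF$, then $\cK=\{G\in\cF\mid d_G=0\}$ is a Fitting class containing
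$\cF_*$, and $G_\cK=\ker d_G$ for all $G\in\cF$.
\end{lemma}
\begin{proof}
A normal subgroup of $G\in\cF$ lies in $\cK$ exactly when it is contained in $\ker d_G$. So $\cK$ is a
Fitting class with the stated radical. The kernel of $d_{G\times G}$ contains $(g,g^{-1})$ for all
$g\in G$. Hence $\cK\subseteq\cF\subseteq\cK^*$, and (\ref{thm:star}) gives $\cK^*=\cF^*$ and
$\cF_*\subseteq\cK$.
\end{proof}

\begin{lemma}[Adjoining an element in a Fischer class]\label{lem:adjoin}
Let $\cF$ be a Fischer class. If $U$ is subnormal in $G\in\cF$ and $g\in N_G(U)$, then
$U\gen g\in\cF$.
\end{lemma}
\begin{proof}
Put $G_0=G$, and let $G_{i+1}$ be the normal closure of $U$ in $G_i$. This series reaches $U$, and $g$
normalizes each of its terms. Since $G_{i+1}$ is normal in $G_i\gen g$, the relation
$G_i\gen g\in\cF$ implies $G_{i+1}\gen g\in\cF$.
\end{proof}

\section{Rigid Pairs}\label{sec:transfer}

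Both counterexamples rest on the criterion (\ref{cor:criterion}) below. It comes from a transfer which
is defined on $\cF$ but need not be defined on all groups.

\begin{definition}[Rigid pair]\label{def:rigid}
Let $p$ be a prime, let $U\neq1$ be a $p'$-group, and let $z$ be an automorphism of $U$ of order $p$.
Write $\bar z$ for the automorphism induced on $U/U'$. We call $(U,z)$ \emph{rigid} for a Fitting class
$\cF$ if the following hold.
\begin{enumerate}[(R1)]
\item $[U/U',\bar z]=U/U'$.
\item $\bar z$ commutes with every automorphism of $U/U'$ which is induced by $\Aut(U)$.
\item Whenever $U$ is embedded as a subnormal subgroup of a group $G\in\cF$, every $p$-element of
$N_G(U)$ acts on $U/U'$ as a power of $\bar z$.
\end{enumerate}
\end{definition}

\begin{proposition}[Fitting pair from a rigid pair]\label{prop:transfer}
If $(U,z)$ is rigid for $\cF$, then there is a Fitting pair $d$ on $\cF$, with values in $\ZZ/p$, which
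has these properties.
\begin{enumerate}[(i)]
\item If $|G|<|U|$, then $d_G=0$.
\item If the semidirect product $G=U\gen z$ lies in $\cF$, then $d_G(z)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $G\in\cF$, let $\Sigma(G)$ be the set of subnormal subgroups of $G$ which are isomorphic to $U$.
For $V\in\Sigma(G)$, transport $\bar z$ to an automorphism $\bar z_V$ of $V/V'$. By (R2), the result
does not depend on the chosen isomorphism. By (R3), the $p$-part of any $g\in N_G(V)$ acts on $V/V'$ as
$\bar z_V^{\,e_V(g)}$, for a unique $e_V(g)\in\ZZ/p$. The group induced by $N_G(V)$ on $V/V'$ has a
central Sylow $p$-subgroup, which is therefore a direct factor. So $e_V$ is a homomorphism. Moreover,
$e_{V^h}(g^h)=e_V(g)$ for all $h\in G$.

Choose one $V$ from each conjugacy class in $\Sigma(G)$, and let $d_G$ be the sum of the transfers to
$G$ of the corresponding maps $e_V$. The evaluation formula for the transfer reads
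\[
  d_G(g)=\sum_V e_V\bigl(g^{\ell(V)}\bigr).
\]
Here $V$ runs through representatives of the $\gen g$-orbits on $\Sigma(G)$, and $\ell(V)$ is the
length of the orbit of $V$. The formula shows that $d_G$ is independent of choices and is preserved by
isomorphisms.

Now let $g\in N\trianglelefteq G$. The members of $\Sigma(G)$ inside $N$ form $\Sigma(N)$. Suppose
$V\not\leq N$. Then $(V\cap N)V'\neq V$, since $V$ is soluble, and $g^{\ell(V)}$ centralizes the
quotient $V/(V\cap N)V'$. By (R1), no non-trivial power of $\bar z_V$ does so. Hence
$e_V(g^{\ell(V)})=0$, and we obtain $d_G(g)=d_N(g)$.

Property (i) is clear. In (ii), $\Sigma(G)=\{U\}$ because $U$ is a normal Hall subgroup.
\end{proof}

\begin{corollary}[Criterion for failure]\label{cor:criterion}
Suppose that $(U,z)$ is rigid for $\cF$, that $U\gen z\in\cF$, and that $U\gen z$ is the derived
subgroup of some group. Then $\cF$ does not satisfy the Lockett conjecture.
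\end{corollary}
\begin{proof}
The group $U\gen z$ lies in $\cF^*\cap\cS_*$ by (\ref{thm:star}). It lies outside $\cF_*$ by
(\ref{prop:transfer}) and (\ref{lem:kernel}).
\end{proof}

\begin{notes}{Origin of the method}
Transfer over the subnormal copies of a fixed group is due to Laue, Lausch and Pain \cite{LLP}, and
Berger \cite{Berger} developed versions relative to a class. The idea of using an automorphism which
becomes a commutator only outside the class goes back to Berger and Cossey \cite{BeC77}.
Proposition~\ref{prop:transfer} adapts these techniques to our situation.
\end{notes}

\section{Groups with a Hypercentral Radical}\label{sec:hyper}

Here we prove Theorem B. Let $\cA_r$ be the class of groups $G$ with $O_r(G)\leq Z_\infty(G)$.
Equivalently, every $r'$-element of $G$ centralizes $O_r(G)$. This is one of the standard examples of a
Fitting class \cite[IX.2]{DH}. We include the short verification.

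\begin{lemma}[$\cA_r$ is a Fischer class]
For every prime $r$, the class $\cA_r$ is a Fischer class.
\end{lemma}
\begin{proof}
Let $N\leq H\leq G\in\cA_r$, with $N\trianglelefteq G$ and $H/N$ nilpotent. For an $r'$-element
$h\in H$ we have $[O_r(H),h]\leq O_r(H)\cap N\leq O_r(N)\leq O_r(G)$. So
$[O_r(H),h]=[O_r(H),h,h]=1$.

Let $G=N_1N_2$, with normal subgroups $N_i\in\cA_r$. For an $r'$-element $h\in N_i$ we have
$[O_r(G),h]\leq O_r(N_i)$, so that again $[O_r(G),h]=1$. These elements generate $O^r(G)$.
\end{proof}

\begin{theorem}[Failure for $\cA_r$]\label{thm:B}
If $r$ is odd, then $\cA_r$ does not satisfy the Lockett conjecture.
\end{theorem}
\begin{proof}
Put $W=\FF_r^4$, and let $Q$ be the set $W\times\Lambda^2W$ with the product
\[
  (u,a)(v,b)=(u+v,\;a+b+u\wedge v).
\]
Then $Q'=\Lambda^2W$, and $\GL(W)$ acts on $Q$. Choose an odd prime $\ell\neq r$, and let $V$ be the
augmentation ideal of the group algebra $\FF_\ell W$. The group $Q$ acts on $V$ through $W$, with
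kernel $Q'$, and $[V,Q]=V$. So $U=V\rtimes Q$ has odd order, $U/U'=W$, and $O_r(U)=Q'$. The group
$\GL(W)$ acts on $U$. Let $z=-1$.

Conditions (R1) and (R2) are clear, with $p=2$. For (R3), suppose that $U$ is subnormal in
$G\in\cA_r$, and let $g\in N_G(U)$ be a $2$-element. Then $g$ centralizes $Q'$, because
$Q'=O_r(U)\leq O_r(G)$. If $g$ induces $\alpha$ on $W$, then its action on $U/V\cong Q$ shows that
$\Lambda^2\alpha=1$. So $\alpha$ stabilizes every plane in $W$, hence every line. Therefore $\alpha$ is
a scalar with square $1$.

Next, $O_r(U\gen z)=Q'$ is central in $U\gen z$, so $U\gen z\in\cA_r$. Finally, let $A$ be the dihedral
group of order $8$, acting on $W$ by two copies of its faithful representation of degree $2$. Then
$A'=\gen z$. Since $Q=[Q,z]$ and $V=[V,Q]$, we get $(U\rtimes A)'=U\gen z$. Now apply
(\ref{cor:criterion}).
\end{proof}

\section{Coprime Action and Block Decompositions}\label{sec:coprime}

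The rigidity in Section~\ref{sec:hyper} comes from a central subgroup, and the class $\cA_r$ is not
closed under quotients. For a formation we will impose conditions on composition factors instead. This
section prepares the three facts about representations which are needed for that.

\begin{lemma}[Invariant characters]\label{lem:invariant}
Let $A$ act coprimely on a group $X$ of prime power order. Let $Y\trianglelefteq X$ be $A$-invariant,
and let $\chi\in\Irr(X)$.
\begin{enumerate}[(i)]
\item If $\chi$ is $A$-invariant, then so is some irreducible constituent of $\chi_Y$.
\item Suppose $[X,A]\leq Y$. Then the irreducible constituents of $\chi_Y$ are conjugate under
$C_X(A)$, and $\chi$ is $A$-invariant if and only if they all are.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \cite[Theorem 13.27]{Isaacs}. In (ii) we have $X=YC_X(A)$. This gives the conjugacy, and
with (i) it gives the implication `only if'.

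For the converse, use induction on $|X:Y|$. If $Y\neq X$, choose $Y\leq M\trianglelefteq X$ of prime
index $u$, and an irreducible constituent $\mu$ of $\chi_M$. Then $M$ is $A$-invariant, and so is $\mu$
by induction. If $\chi=\mu^X$, we are done. Otherwise $\chi$ is one of the $u$ extensions of $\mu$. The
action of $A$ on these extensions commutes with the regular action of $\Irr(X/M)$. So $A$ acts on them
through a group of order $u$, that is, trivially.
\end{proof}

For modules in coprime characteristic we apply this lemma to their Brauer characters. Such a module is
called \emph{$A$-invariant} if its Brauer character is.

\begin{lemma}[Invariant modules of dimension five]\label{lem:five}
Let a $3$-group $P$ act on a $5$-group $Q=[Q,P]$. Let $B$ be a $P$-invariant absolutely irreducible
$\FF_{11}Q$-module of dimension $5$. If $P_1\leq P$ and $Q_1\leq Q$ satisfy $Q_1=[Q_1,P_1]$, then $Q_1$
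acts on $B$ either trivially or absolutely irreducibly.
\end{lemma}
\begin{proof}
We may assume that the character $\beta$ of $B$ is faithful. Let $L$ be a characteristic abelian
subgroup of $Q$. Then $\beta_L$ has one or five distinct linear constituents, and $QP$ permutes them
with $Q$ transitive. In the second case, the image of $QP$ in $\mathrm{Sym}(5)$ has a normal subgroup
of order $5$, so its order divides $20$. In both cases $P$ fixes every constituent. Hence $P$
centralizes $L$, and so does $Q=[Q,P]$.

In a nilpotent group of class $c\geq3$, the term $\gamma_{c-1}$ of the lower central series is abelian
and not central. So $Q$ has class $2$, and $Q/Z(Q)$ is elementary abelian of order $\beta(1)^2=25$. Also,
$P$ centralizes $Z(Q)$.

If $P_1$ centralizes $Q/Z(Q)$, then it centralizes $Q$, and $Q_1=1$. Otherwise $P_1$ is irreducible on
$Q/Z(Q)$, since $3\nmid5-1$. Then either $Q_1\leq Z(Q)$, which gives $Q_1=[Q_1,P_1]=1$, or
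$Q_1Z(Q)=Q$, which makes $\beta_{Q_1}$ irreducible.
\end{proof}

\begin{definition}[Block decomposition]\label{def:blocks}
Let a group $L$ act faithfully on a vector space $W$ over $\FF_{43}$. A \emph{block decomposition} of
$(L,W)$ consists of decompositions
\[
  L=B_1\times\dots\times B_n,\qquad W=W_1\oplus\dots\oplus W_n\qquad(n\geq0)
\]
of the following kind. Each $B_i$ is elementary abelian of order $11^5$ and centralizes $W_j$ for
$j\neq i$. Each $W_i$ is a $B_i$-submodule isomorphic to the augmentation ideal of $\FF_{43}B_i$.

We call $B_i$ a \emph{block} and $W_i=[W,B_i]$ its \emph{support}. The \emph{weight} of $b\in L$ is
$\dim[W,b]/(11^5-11^4)$.
\end{definition}

\begin{lemma}[Properties of block decompositions]\label{lem:blocks}
Suppose that $(L,W)$ has a block decomposition.
\begin{enumerate}[(i)]
\item The weight of an element is the number of its non-trivial components. The blocks are the maximal
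subgroups among those whose elements all have weight at most $1$. In particular, the decomposition is
unique.
\item The ring of $B_i$-endomorphisms of $W_i$ is commutative.
\item A non-degenerate $L$-invariant symplectic form on $W$ has no non-zero totally isotropic
submodule.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-trivial element of $B_i$ has a fixed space of dimension $11^4$ in $\FF_{43}B_i$. This gives (i).
Over an algebraic closure, $W_i$ is the sum of the non-trivial linear characters of $B_i$, each taken
once. So $W$ is multiplicity free, and (ii) follows. As $43\equiv-1\pmod{11}$, every submodule $X$ of
$W$ is self-dual. If $X\leq X^\perp$, then the composition factors of $X$ occur a second time in
$W/X^\perp\cong X$. Hence $X=0$.
\end{proof}

\section{A Fischer Formation}\label{sec:class}

We define a class $\cB$, and then verify its closure properties one at a time. The choice of primes is
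governed by the relations $3\mid5+1$, \ $5\mid11-1$ and $11\mid43+1$.

Let $\cU$ be the class of groups with a normal series whose factors are, from the bottom up, a
$2$-group, a $43$-group, an $11$-group, a $5$-group and a $3$-group. It is a subgroup closed Fitting
formation.

We use P.~Hall's results on Sylow bases, that is, on systems of pairwise permutable Sylow subgroups
\cite[I.4]{DH}. Any two Sylow bases of a group are conjugate. They pass to normal subgroups and to
quotients. Every Sylow basis of a subgroup is obtained by intersection from a Sylow basis of the whole
group.

\begin{notation}[Data attached to a group in $\cU$]\label{not:data}
For $G\in\cU$, choose a Sylow basis $S,E,K,Q,P$ belonging to the primes $2,43,11,5,3$, in this order.
Each of these subgroups is normalized by the later ones. Put
\[
  Q_G=[Q,P],\qquad K_G=[K,Q_G],\qquad E_G=[E,K_G].
\]
Let $\mathcal X(G)\subseteq\Irr(E)$ be the set of irreducible constituents of the Brauer characters of
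the $E$-composition factors of $S$.

Suppose that $\chi\in\Irr(E)$ is $K_GQ_G$-invariant, and let $\theta$ be an irreducible constituent of
$\chi_{E_G}$. By (\ref{lem:invariant}.ii), all such $\theta$ are $K_G$-invariant, and they are conjugate
under $C_E(K_G)$. Therefore
\[
  E_\chi=E_G/\ker\theta,\qquad W_\chi=E_\chi/\Phi(E_\chi),\qquad K_\chi=K_G/C_{K_G}(W_\chi)
\]
do not depend on $\theta$, the first two up to $K_G$-isomorphism. By (\ref{lem:invariant}.i), some
$\theta$ is $K_GQ_G$-invariant. So $Q_G$ acts on $K_\chi$ by conjugation.
\end{notation}

\begin{definition}[The class $\cB$]\label{def:B}
A character $\chi\in\Irr(E)$ is \emph{admissible} for $G$ if the following hold.
\begin{enumerate}[({A}1)]
\item $\chi$ is $K_GQ_G$-invariant.
\item $E_\chi$ is trivial or extraspecial.
\item $(K_\chi,W_\chi)$ has a block decomposition.
\item $Q_G$ normalizes each block, and each block is an absolutely irreducible and $P$-invariant
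$\FF_{11}Q_G$-module.
\end{enumerate}
The class $\cB$ consists of those $G\in\cU$ for which all members of $\mathcal X(G)$ are admissible.
\end{definition}

The trivial character is admissible. If $E_\chi$ is extraspecial, then $K_G$ fixes a faithful
irreducible character of it and so centralizes its centre. The commutator map is then a non-degenerate
$K_G$-invariant symplectic form on $W_\chi$.

\begin{proposition}[Quotients and subdirect products]\label{prop:formation}
The class $\cB$ is a formation.
\end{proposition}
\begin{proof}
Let $N\trianglelefteq G\in\cU$. The quotient map takes $Q_G$, $K_G$, $E_G$ onto $Q_{G/N}$, $K_{G/N}$,
$E_{G/N}$. Hence a character of $EN/N$ is admissible for $G/N$ exactly when its inflation is admissible
for $G$. Under inflation, $\mathcal X(G/N)\subseteq\mathcal X(G)$. If $N_1\cap N_2=1$, then $S$ embeds
in $SN_1/N_1\times SN_2/N_2$, and so $\mathcal X(G)=\mathcal X(G/N_1)\cup\mathcal X(G/N_2)$.
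\end{proof}

\begin{lemma}[The data of a subgroup]\label{lem:data}
Let $N\leq H\leq G\in\cU$, with $N\trianglelefteq G$ and $H/N$ nilpotent. Choose the Sylow basis of $G$
so that it intersects $H$ in a Sylow basis. Then
\[
  Q_H\leq Q_G\cap N,\qquad K_H=[K,Q_H]=[K_G,Q_H]\leq N,\qquad E_H=[E,K_H]=[E_G,K_H].
\]
\end{lemma}
\begin{proof}
Since $H/N$ is nilpotent, $Q_H=[Q\cap H,P\cap H]$ lies in $N$. So $[K,Q_H]\leq K_G\cap N$, and the
identity $[K,Q_H]=[K,Q_H,Q_H]$ gives the formulas for $K_H$. Those for $E_H$ follow in the same way.
\end{proof}

\begin{proposition}[Fischer's subgroup condition]\label{prop:fischer}
If $N\leq H\leq G\in\cB$, with $N\trianglelefteq G$ and $H/N$ nilpotent, then $H\in\cB$.
\end{proposition}
\begin{proof}
Choose the Sylow basis as in (\ref{lem:data}), and let $\eta\in\mathcal X(H)$. By the Jordan--H\"older
theorem, $\eta$ is a constituent of $\chi_{E\cap H}$ for some $\chi\in\mathcal X(G)$.

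Put $A=K_HQ_H$ and $Y=[E,A]$. As $A\leq N$, we have $Y\leq E\cap H$. The character $\chi$ is
$A$-invariant. Apply (\ref{lem:invariant}.ii) first to $Y\trianglelefteq E$ and then to
$Y\trianglelefteq E\cap H$. It shows that $\eta$ is $A$-invariant, which is (A1).

Let $\varphi$ be an irreducible constituent of $\eta_{E_H}$. It lies under an irreducible constituent
$\theta$ of $\chi_{E_G}$, and we use this $\theta$ to form $E_\chi$. Let $B_j$, $j\in J$, be the blocks of
$K_\chi$ which are not centralized by $Q_H$. By (\ref{lem:five}), they are absolutely irreducible
$Q_H$-modules. They are $(P\cap H)$-invariant by restriction. By (\ref{lem:data}), the image of $K_H$ in
$K_\chi$ is $\prod_{j\in J}B_j$, and the image of $E_H$ in $E_\chi$ is $[E_\chi,K_H]$.

If $J$ is empty, then $K_H$ centralizes $W_\chi$ and hence $E_\chi$. So $E_\eta$ is trivial, and $\eta$ is
admissible. Otherwise $[E_\chi,K_H]$ maps onto $W_J=\bigoplus_{j\in J}W_j$, which is non-degenerate by
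(\ref{lem:blocks}.iii). Then $[E_\chi,K_H]$ is extraspecial, with centre $Z(E_\chi)$, and $\varphi$ is a
faithful character of it. Thus
\[
  E_\eta=[E_\chi,K_H],\qquad W_\eta=W_J,\qquad K_\eta=\prod_{j\in J}B_j ,
\]
and (A2)--(A4) hold.
\end{proof}

\begin{proposition}[Normal products]\label{prop:normal}
If $G=N_1N_2$, with normal subgroups $N_1,N_2\in\cB$, then $G\in\cB$.
\end{proposition}
\begin{proof}
Put $P_i=P\cap N_i$, and write $Q_i$, $K_i$, $E_i$ for $Q_{N_i}$, $K_{N_i}$, $E_{N_i}$. As in
(\ref{lem:data}),
\[
  Q_i=[Q,P_i]\trianglelefteq QP,\qquad K_i=[K,Q_i]\trianglelefteq KQP,\qquad
  E_i=[E,K_i]\trianglelefteq EKQP .
\]
From $P=P_1P_2$ we get $Q_G=Q_1Q_2$, then $K_G=K_1K_2$, and then $E_G=E_1E_2$.

Let $\chi\in\mathcal X(G)$. The group $E\cap N_i$ centralizes $S/(S\cap N_i)$. So each irreducible
constituent of $\chi_{E\cap N_i}$ is trivial or lies in $\mathcal X(N_i)$. In either case it is admissible
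for $N_i$.

\emph{Step 1: Condition (A1)}\quad We have $[E,K_iQ_i]\leq E\cap N_i$. By (\ref{lem:invariant}.ii),
$\chi$ is $K_iQ_i$-invariant for $i=1,2$. Hence it is $K_GQ_G$-invariant.

Form $E_\chi$ with a $K_GQ_G$-invariant constituent $\theta$, so that $K_GQ_G$ acts on $E_\chi$. We may
assume that $E_\chi\neq1$.

\emph{Step 2: Condition (A2)}\quad Let $\bar E_i$ be the image of $E_i$ in $E_\chi$. It is a subdirect
product of the groups $E_i/\ker\varphi$, where $\varphi$ runs through the irreducible constituents of
$\theta_{E_i}$. Each of these groups is trivial or extraspecial, and conditions (A3) and (A4) for $N_i$
apply to it.

Let $L$ be a $K_G$-invariant abelian normal subgroup of $E_\chi$. Then $[L,K_i]\leq\bar E_i$. By
(\ref{lem:blocks}.iii), the image of $[L,K_i]$ in each $E_i/\ker\varphi$ is central, and so it is
centralized by $K_i$. Hence $[L,K_i]=[L,K_i,K_i]=1$. It follows that $L$ is centralized by $K_G$, and
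then also by $E_\chi=[E_\chi,K_G]$.

In particular, $E_\chi$ has class at most $2$, and $Z(\bar E_i)\leq Z(E_\chi)$. The group $Z(E_\chi)$ is
cyclic, because $\theta$ is faithful on $E_\chi$. Let $Z$ be its subgroup of order $43$. The exponent of
$Z(\bar E_i)$ divides $43$. So, if $\bar E_i\neq1$, then $Z(\bar E_i)=Z$. Each $\varphi$ is non-trivial on
$Z$, and therefore $\bar E_i=E_i/\ker\varphi$ is extraspecial.

Now $[\bar E_i,E_\chi]\leq\bar E_i\cap Z(E_\chi)\leq Z$. So $E_\chi/Z$ is elementary abelian, and $K_G$ has
no non-trivial fixed points on it. Since $K_G$ centralizes $Z(E_\chi)$, we obtain $Z(E_\chi)=Z$. Thus
$E_\chi$ is extraspecial.

Write $W=W_\chi$, and let $\bar K_i$ be the image of $K_i$ in $K_\chi$. We have
$[W,K_i]=\bar E_iZ/Z$ and $W=[W,K_i]\oplus C_W(K_i)$. So $(\bar K_i,[W,K_i])$ has a block decomposition
which satisfies (A4) for $N_i$. Weights can be computed in $W$. By (\ref{lem:blocks}.i), the group
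$K_GQ_G$ permutes the blocks of $\bar K_i$.

\emph{Step 3: $K_1Q_1$ normalizes each block $B$ of $\bar K_2$}\quad Suppose that $B^a\neq B$ for some
$a\in K_1Q_1$. Then
\[
  D=\{b^{-1}b^a\mid b\in B\}
\]
is a subgroup of $\bar K_2$. Its non-trivial elements have weight $2$, and
$[W,D]=[W,B]\oplus[W,B^a]$. Since $[K,K_1Q_1]\leq K_1$, we also have $D\leq\bar K_1$.

Let $m$ be the number of blocks of $\bar K_1$ to which $D$ projects non-trivially. Each of these
projections has a kernel of index at least $11$. Adding the weights of all elements of $D$ gives
\[
  m\cdot\tfrac{10}{11}|D|\leq2(|D|-1),
\]
so $m\leq2$. All supports have dimension $11^5-1$. Hence $[W,D]$ is the sum of the supports of two blocks
of $\bar K_1$, and so it is invariant under $K_1Q_1$. The only blocks of $\bar K_2$ with support in
$[W,D]$ are $B$ and $B^a$. The group $K_1Q_1$ permutes these two and has odd order, so it fixes both.
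This is a contradiction.

\emph{Step 4: Condition (A3)}\quad Let $B$ be a block of $\bar K_2$. Then $B\cap\bar K_1$ is a
$Q_2$-submodule of $B$, so it is $B$ or $1$.

In the first case, $B$ is a block of $\bar K_1$, by (\ref{lem:blocks}.i) and a comparison of orders. In the
second case, Step~3 gives $[B,K_1Q_1]\leq B\cap\bar K_1=1$. Then $K_1Q_1$ acts on $[W,B]$ by
$B$-endomorphisms. By (\ref{lem:blocks}.ii), the group $K_1=[K_1,Q_1]$ centralizes $[W,B]$. So $[W,B]$
meets $[W,K_1]$ trivially, and $B$ centralizes $[W,K_1]$.

Consequently the blocks of $\bar K_1$, together with the blocks of $\bar K_2$ of the second kind, form a
block decomposition of $(K_\chi,W)$.

\emph{Step 5: Condition (A4)}\quad Steps 3 and 4 also hold with the indices exchanged. So for each block
$B$ of $K_\chi$ and each $i$, either $B$ is a block of $\bar K_i$, or $Q_i$ centralizes $B$. The first
alternative holds for at least one $i$. Therefore $B$ is an absolutely irreducible $Q_G$-module, and the
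irreducible constituents of its restriction to $Q_i$ are $P_i$-invariant. As $[Q_G,P_i]\leq Q_i$, the
$Q_G$-module $B$ is $P_i$-invariant by (\ref{lem:invariant}.ii). Hence it is $P$-invariant.
\end{proof}

Let $\cN\cB$ be the class of groups $G$ with $G/F(G)\in\cB$, where $F(G)$ is the Fitting subgroup.

\begin{theorem}[Closure properties of $\cB$ and $\cN\cB$]\label{thm:closure}
The class $\cB$ is a Fischer class and a formation. The class $\cN\cB$ is a Fischer class and a saturated
formation.
\end{theorem}
\begin{proof}
For $\cB$, combine (\ref{prop:formation}), (\ref{prop:fischer}) and (\ref{prop:normal}).

Since $\cB$ is a formation, $\cN\cB$ is the formation of groups whose $\cB$-residual is nilpotent. It is
saturated because $F(G/\Phi(G))=F(G)/\Phi(G)$. It is closed under normal products because
$NF(G)/F(G)\cong N/F(N)$ for $N\trianglelefteq G$. If $H\leq G\in\cN\cB$ is as in
(\ref{def:classes}.i), then $HF(G)/F(G)$ lies in $\cB$, and so does its quotient $H/F(H)$.
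\end{proof}

\begin{notes}{Earlier constructions of Fitting classes}
Two known ideas enter the definition of $\cB$. Fitting formations defined by conditions on the modules
which occur as chief factors go back to Hawkes \cite{Hawkes} and to Berger and Cossey \cite{BeC78}.
Condition (A1) is of that kind. Controlling normal products by showing that prescribed factors either
coincide or do not interact is Dark's idea \cite{Dark}. Conditions (A3) and (A4) are of that kind. Here the
blocks are imposed separately for each character $\chi$, which is why subdirect products do no harm. Step~2
above is what allows the blocks coming from two normal subgroups to be compared in one vector space.
\end{notes}

\section{Failure of the Conjecture for a Fischer Formation}\label{sec:failure}

We first construct a member $R\gen x$ of $\cB$ with a single block. Inside a direct power of $R$ we then
find a rigid pair, and Theorem A follows.

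For a symplectic space $W$ over $\FF_r$, with $r$ odd, let $\mathrm H(W)$ be the set $W\times\FF_r$ with
the product $(u,a)(v,b)=(u+v,a+b+\langle u,v\rangle)$. This group is extraspecial. The isometries of $W$
act on it and centralize its centre. We regard $\FF_{r^2}$ as a symplectic plane over $\FF_r$ by means of
a determinant, so that multiplication by an element of norm $1$ is an isometry.

Throughout this section, $k=\FF_{25}$, and $\omega\in k$ has order $3$.

\begin{example}[A group with one block]\label{exa:basic}
Put $Q_0=\mathrm H(k)$. Multiplication by $\omega$ defines an automorphism $x$ of $Q_0$ of order $3$, and
$[Q_0,x]=Q_0$.

As $5\mid11-1$, the group $Q_0$ has a faithful absolutely irreducible module $B$ of dimension $5$ over
$\FF_{11}$. This module is determined by its central character, so it is $x$-invariant. Every element of
$\FF_{11}$ is a cube, so an intertwining matrix can be scaled to have order $3$. Thus $B$ becomes a
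$Q_0\gen x$-module.

The group $Q_0\gen x$ has odd order. So there is a $Q_0\gen x$-invariant set $\Omega$ of non-zero linear
forms on $B$ which contains exactly one member of each pair $\pm\lambda$. Let $W$ be the orthogonal sum of
copies of $\FF_{43^2}$ indexed by $\Omega$. Choose $\zeta\in\FF_{43^2}$ of order $11$; it has norm $1$. Let
$b\in B$ multiply the $\lambda$-coordinate by $\zeta^{\lambda(b)}$, and let $Q_0\gen x$ permute the
coordinates. Then $BQ_0\gen x$ acts on $W$ by isometries. Each non-trivial linear character of $B$ occurs
once in $W$, so $W$ is isomorphic to the augmentation ideal of $\FF_{43}B$. Put
\[
  E_0=\mathrm H(W),\qquad H_0=E_0BQ_0\gen x,\qquad S_0=[\FF_2H_0,Z(E_0)],\qquad R=S_0E_0BQ_0 .
\]
For $G=R\gen x$ we have $Q_G=Q_0$, $K_G=B$ and $E_G=E_0$. Each $\chi\in\mathcal X(G)$ is faithful on $E_0$
and is determined by its central character. So $\chi$ is admissible, with $B$ as its only block. Hence
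$R\gen x\in\cB$. Note that $R/R'=k$.
\end{example}

Let $D=k^3$ and $C=\Hom_k(D,k)$. Let $A\leq\GL(D)$ be generated by
$\mathrm{diag}(1,\omega,\omega^2)$ and the cyclic shift of coordinates. It has order $27$, and $A'$ is
generated by the scalar $z=\omega$. By a \emph{point} we mean a one-dimensional subspace of $D$. Assign
distinct positive integers to the $A$-orbits on points, and let $m(v)$ be the integer assigned to the orbit
of $kv$. Define
\begin{align*}
  \Lambda&=\{(v,j)\mid 0\neq v\in D,\ 1\leq j\leq m(v)\},\\
  \hat R&=\{f\colon\Lambda\to R\mid f(\omega v,j)=f(v,j)^x\text{ for all }(v,j)\in\Lambda\}.
\end{align*}
Choosing representatives for the $\gen\omega$-orbits on $\Lambda$ identifies $\hat R$ with $R^n$, where
$n=|\Lambda|/3$. We call these representatives the \emph{coordinates}. The group $A$ acts on $\hat R$ by
$f^a(v,j)=f(av,j)$, and $z$ acts as $x$ in every coordinate.

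Let $\hat S$, $\hat E$, $\hat K$ consist of the $f\in\hat R$ with values in $S_0$, $E_0$, $B$,
respectively. Let $\hat Q$ consist of the $f\in\hat R$ with values in $Q_0$ for which there is $c\in C$
with
\[
  f(v,j)\,Q_0'=c(v)\in k\qquad\text{for all }(v,j)\in\Lambda .
\]
Finally, put
\[
  Q=[\hat Q,z],\qquad U=\hat S\hat E\hat KQ .
\]
All these subgroups are $A$-invariant, and $U$ is a $3'$-group.

\begin{lemma}[Structure of $U$]\label{lem:structure}
The group $U$ has the following properties.
\begin{enumerate}[(i)]
\item Each coordinate projection maps $Q$ onto $Q_0$. The map $f\mapsto c$ induces an isomorphism
$U/U'\cong C$, under which $z$ acts as the scalar $\omega$.
\item $U\gen z$ lies in $\cB$, and $U\gen z=(U\rtimes A)'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i)\quad Each projection maps $\hat Q$ onto $Q_0$, and hence maps $Q$ onto $[Q_0,x]=Q_0$. Therefore
\begin{equation}\label{eq:commutators}
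  Q=[Q,z],\qquad\hat K=[\hat K,Q],\qquad\hat E=[\hat E,\hat K],\qquad\hat S=[\hat S,\hat E].
\end{equation}
So $U/U'\cong Q/Q'$, and $z$ has no non-trivial fixed points on this group. The map $f\mapsto c$ takes $Q$
onto $[C,z]=C$. Its kernel consists of functions with values in $Z(Q_0)$. It is centralized by $z$, and so
it equals $Q'$.

(ii)\quad The group $\hat R\gen z$ is isomorphic to a normal subgroup of $(R\gen x)^n$, so it lies in
$\cB$. Its subgroup $U$ is subnormal, because $\hat R/\hat S\hat E\hat K$ is a $5$-group. Thus
$U\gen z\in\cB$ by (\ref{lem:adjoin}). The last claim follows from \eqref{eq:commutators} and $A'=\gen z$.
\end{proof}

For a coordinate $\lambda=(v,j)$, let $B_\lambda$ be the corresponding direct factor of $\hat K$. The
$B_\lambda$ give the $11$-chief factors in a chief series of $U$. By (\ref{lem:structure}.i), the
centralizer of the chief factor $B_\lambda$ maps onto the hyperplane
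\[
  v^\perp=\{c\in C\mid c(v)=0\}.
\]
Each hyperplane $v^\perp$ arises in this way from exactly $8m(v)$ coordinates.

\begin{lemma}[Automorphisms of $U$ are linear]\label{lem:linear}
The following hold.
\begin{enumerate}[(i)]
\item An additive automorphism of $C$ which stabilizes every $k$-hyperplane is multiplication by an element
of $k$.
\item Every automorphism of $U$ acts $k$-linearly on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i)\quad Such a map stabilizes every $k$-line, so it has the form $c\mapsto\mu(c)c$. By additivity,
$\mu(c)=\mu(c+c')=\mu(c')$ whenever $c$ and $c'$ are independent. Hence $\mu$ is constant.

(ii)\quad Let $\alpha$ be induced on $C$ by an automorphism of $U$. By the Jordan--H\"older theorem,
$\alpha$ permutes the hyperplanes $v^\perp$ and preserves the numbers $m(v)$. By (i), it normalizes the
scalars. So it is semilinear with respect to some automorphism $\sigma$ of $k$. The dual map $\alpha^*$ on
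$D$ is $\sigma$-semilinear as well, and it stabilizes every $A$-orbit on points.

The three coordinate axes form one orbit, so $\alpha^*$ is monomial. For $i=0,1,2$, let $O_i$ be the set of
points spanned by a vector whose entries lie in $\gen\omega$ and have product $\omega^i$. These are three
distinct $A$-orbits. After composing $\alpha^*$ with an element of $A$ and with a scalar, we may assume
that it fixes $(1,1,1)$. Then it applies $\sigma$ to each entry and permutes the entries. If $\sigma\neq1$,
then $\sigma(\omega)=\omega^5=\omega^2$, and $\alpha^*$ takes $O_1$ to $O_2$. So $\sigma=1$.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
The pair $(U,z)$ is rigid for $\cB$.
\end{proposition}
\begin{proof}
Conditions (R1) and (R2) follow from (\ref{lem:structure}.i) and (\ref{lem:linear}.ii).

For (R3), let $U$ be subnormal in $G\in\cB$, and let $g\in N_G(U)$ be a $3$-element. By
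(\ref{lem:adjoin}), the group $H=U\gen g$ lies in $\cB$. Conjugating $g$ by an element of $U$ does not
change its action on $C$. So we may assume that $\hat S,\hat E,\hat K,Q,\gen g$ is a Sylow basis of $H$.
Then $Q_H=[Q,g]$.

Fix a coordinate $\lambda=(v,j)$. We claim that the irreducible constituents of $B_\lambda$, as a
$Q_H$-module, are $g$-invariant. This is clear if $L=[B_\lambda,Q_H]$ is trivial. Suppose that $L\neq1$.
Take a character $\chi\in\mathcal X(H)$ which occurs in the $\lambda$-coordinate of $\hat S$. It is the
inflation of a faithful character of $E_0$. The $\lambda$-projection maps $K_H$ onto $L$, and it maps $E_H$
onto the non-trivial normal subgroup $[E_0,L]$ of $E_0$. Hence $E_\chi\neq1$, and $K_\chi$ is a non-trivial
quotient of the $Q_H$-module $L$. By (A3), $|K_\chi|\geq11^5$. So $K_\chi=L=B_\lambda$ is a single block,
and the claim follows from (A4).

By (\ref{lem:invariant}.ii), the $Q$-module $B_\lambda$ is $g$-invariant. Thus $g$ normalizes
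$C_Q(B_\lambda)$ and stabilizes $v^\perp$. This holds for every $v$. By (\ref{lem:linear}.i), the
$3$-element $g$ acts on $C$ as a scalar, which must lie in $\gen\omega$.
\end{proof}

\begin{theorem}[Failure for $\cB$ and $\cN\cB$]\label{thm:A}
Neither $\cB$ nor $\cN\cB$ satisfies the Lockett conjecture. There are $2^{\aleph_0}$ Fitting classes
between $(\cN\cB)_*$ and $\cN\cB\cap\cS_*$.
\end{theorem}
\begin{proof}
For $\cB$, apply (\ref{cor:criterion}), using (\ref{lem:structure}.ii) and (\ref{prop:rigid}).

For $i\geq1$, let $(U_i,z_i)$ be the pair obtained by using $im$ in place of $m$. Then
$|U_i|>3|U_j|$ for $i>j$. Let $d^i$ be the Fitting pair on $\cB$ which (\ref{prop:transfer}) attaches to
$(U_i,z_i)$. For $G\in\cN\cB$, put
\[
  \delta^i_G(g)=d^i_{G/F(G)}\bigl(gF(G)\bigr).
\]
If $N\trianglelefteq G$, then $N/F(N)$ embeds as a normal subgroup in $G/F(G)$. So $\delta^i$ is a Fitting
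pair on $\cN\cB$.

Let $G_j$ be the derived subgroup of the regular wreath product of $\ZZ/7$ by $U_j\rtimes A$. Then
$G_j=I_j\rtimes U_j\gen{z_j}$, where $I_j$ is the augmentation ideal of $\FF_7[U_j\rtimes A]$. The
$7'$-group $U_j\gen{z_j}$ acts faithfully on $I_j$, so $F(G_j)=I_j$. Consequently,
\[
  G_j\in\cN\cB\cap\cS_*,\qquad\delta^j_{G_j}(z_j)=1,\qquad\delta^i_{G_j}=0\quad\text{for }i>j .
\]
By (\ref{lem:kernel}), $G_j\notin(\cN\cB)_*$. So the conjecture fails for $\cN\cB$.

The displayed values form a triangular system. Hence $H_j=G_1\times\dots\times G_j$ contains an element
$h_j$ with $\delta^i(h_j)\neq0$ exactly when $i=j$. For a set $J$ of positive integers, let $\cX_J$ consist
of the groups in $\cN\cB\cap\cS_*$ on which all $\delta^i$, $i\in J$, vanish. By (\ref{thm:star}.ii) and
(\ref{lem:kernel}), this is a Fitting class containing $(\cN\cB)_*$. The $\cX_J$-radical of $H_j$ contains
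$h_j$ if and only if $j\notin J$. So the classes $\cX_J$ are pairwise distinct.
\end{proof}

Together with (\ref{thm:closure}), this proves Theorem A. Since local Fitting classes satisfy the Lockett
conjecture \cite{Vorobev}, we also obtain the following.

\begin{corollary}[A non-local class]\label{cor:nonlocal}
A Fischer class which is a saturated formation need not be a local Fitting class.\hfill$\lozenge$
\end{corollary}

\section{Dual Saturation}\label{sec:dual}

By the theorem of Gasch\"utz and Lubeseder, a saturated formation is a local formation \cite[IV.4]{DH}. We
prove the dual statement for Fitting classes, which is Theorem C. This section does not depend on Sections
\ref{sec:transfer}--\ref{sec:failure}.

Write $\Fit(G)$ for the smallest Fitting class containing $G$, and $\lFit(G)$ for the smallest local one.

\begin{definition}[$\Psi$-saturated class]
Following \cite{DoerkHauck} and \cite[14.30]{Kourovka}, let $\Psi(G)$ be the smallest normal subgroup $N$ of
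$G$ such that $\lFit(N\cap M)=\lFit(M)$ for all subnormal subgroups $M$ of $G$. A Fitting class $\cF$ is
\emph{$\Psi$-saturated} if $\Psi(G)\in\cF$ implies $G\in\cF$.
\end{definition}

Suppose that a group $T$ is the normal closure of a $p$-element $g$, and put $R=O^p(T)$. The $p$-group $T/R$
is generated by one conjugacy class, so it is cyclic. It follows that
\begin{equation}\label{eq:headed}
  T=R\gen g,\qquad R=[R,g]=F^p(T).
\end{equation}
We call such $(T,g)$ a \emph{$p$-pair} if $g\neq1$, and we call $R$ its \emph{residual}.

\begin{lemma}[Extracting a $p$-th root]\label{lem:root}
Let $\cF$ be $\Psi$-saturated. Let $(T,g)$ be a $p$-pair with residual $R$ and with $g^p\neq1$, and put
$N=R\gen{g^p}$. If $N\in\cF$ and $R\in\Fit(F^p(N))$, then $T\in\cF$.
\end{lemma}
\begin{proof}
The group $T/T'$ is a cyclic $p$-group. So $N$ is the only maximal normal subgroup of $T$, and it contains
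every proper subnormal subgroup. The orders of $T$ and $N$ have the same prime divisors, and
$F^q(T)=F^q(N)$ for $q\neq p$. Also $F^p(T)=R\in\Fit(F^p(N))$. So every local Fitting class which contains
$N$ contains $T$. Hence $\lFit(N)=\lFit(T)$, and $\Psi(T)\leq N$. This gives $\Psi(T)\in\cF$, and then
$T\in\cF$.
\end{proof}

\begin{theorem}[$\Psi$-saturated implies local]\label{thm:C}
Every $\Psi$-saturated Fitting class $\cF$ is local. In particular, it satisfies the Lockett conjecture.
\end{theorem}
\begin{proof}
\emph{Step 1: The local definition}\quad Let $\pi$ be the set of primes $p$ for which there is a $p$-pair
$(T,g)$ with $T\in\cF$. Given two such pairs, with residuals $R_1$ and $R_2$, the normal subgroup
$(R_1\times R_2)\gen{(g_1,g_2)}$ of $T_1\times T_2$ gives a third, with residual $R_1\times R_2$. So the
classes $\Fit(R)$, for the residuals $R$ of all these pairs, form a directed family. Their union $f(p)$ is a
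Fitting class. Let $\cL$ be the local class defined by $\pi$ and $f$.

\emph{Step 2: $\cF\subseteq\cL$}\quad Let $G\in\cF$. For a $p$-element $g\neq1$, let $T_g$ be the smallest
subnormal subgroup of $G$ containing $g$. Then $(T_g,g)$ is a $p$-pair with $T_g\in\cF$. So $G$ is a
$\pi$-group. The residuals of these pairs are subnormal in $G$, and they generate a normal subgroup
$X\in f(p)$. In $G/X$, every $p$-element generates a subnormal subgroup, so the Sylow $p$-subgroup is normal.
Therefore $F^p(G)\leq X$, and $F^p(G)\in f(p)$.

\emph{Step 3: $\cL\subseteq\cF$}\quad Otherwise, take $M\in\cL\setminus\cF$ of least order. It has a unique
maximal normal subgroup $M_0$, which lies in $\cF$ and has prime index $p\in\pi$. For a $p$-element
$x\notin M_0$, the pair $(M,x)$ is a $p$-pair. Its residual $R$ lies in $f(p)$ by \eqref{eq:headed}. So
$R\in\Fit(R_1)$, where $R_1$ is the residual of a $p$-pair $(T,g)$ with $T\in\cF$.

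In the wreath product of $T$ by a group $\gen\tau$ of order $p$, let $Y$ be the direct product of the $p$
copies of $R_1$, and put $y=(g,1,\dots,1)\tau$. Then $y^p=(g,\dots,g)\neq1$ and $[Y,y^p]=Y$. The group
$Y\gen{y^p}$ is normal in the base group, so it lies in $\cF$. By (\ref{lem:root}), the group $V=Y\gen y$
lies in $\cF$.

Next, consider the normal subgroup $V_1=(R\times Y)\gen{(x,y)}$ of $M\times V$. Together with $(x,y)$, it
forms a $p$-pair with residual $R\times Y\in\Fit(R_1)$. The subgroup $N=(R\times Y)\gen{(x^p,y^p)}$ is
normal in $M_0\times V$, so $N\in\cF$. Moreover, $Y=[Y,y^p]=O^p(Y)$ is a normal subgroup of $F^p(N)$. Hence
$\Fit(R_1)\subseteq\Fit(F^p(N))$, and (\ref{lem:root}) gives $V_1\in\cF$.

Finally, $M\times V$ is the product of its normal subgroups $V_1$ and $V$. So it lies in $\cF$, and so does
$M$. This contradiction shows that $\cF=\cL$. The last assertion of the theorem follows from \cite{Vorobev}.
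\end{proof}

\begin{notes}{What remains open}
Our results determine which of the properties in Table~1 imply the Lockett conjecture. They do not
characterize the individual Fischer classes or Fitting formations which satisfy it. We do not know, for
example, whether a Fischer formation which satisfies the conjecture must be local.
\end{notes}

\end{document}
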